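\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\Mod{\mathrm{Mod}}
\def\Out{\mathrm{Out}}
\def\FV{\mathrm{FV}}
\def\HH{\mathrm{H}}
\def\Hb{\mathcal{H}}
\def\Sim{\mathcal{S}}
\newcommand{\norm}[1]{\Vert #1\Vert}

\title{Hyperbolic matrices, disk surgery, and the higher isoperimetric functions of handlebody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the isoperimetric function for $k$-cycles in the genus $g$ handlebody group is $\exp(v^{1/k})$ whenever $g\geq 2k+1$. In this range, this solves a problem of Andrew, Hensel, Hughes and Wade. The upper bound holds for all $g$ and $k$, and for $k\geq 2g-3$ we improve it to a polynomial. The lower bound comes from homological projections to the plane, and the upper bounds come from a quantitative contraction of the complex of simple disk systems.
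\end{abstract}

\section{Introduction}
\label{section:introduction}

Let $V_g$ be a $3$-dimensional handlebody of genus $g\geq 2$, with boundary $\Sigma_g$. The \emph{handlebody group} $\Hb_g$ is the subgroup of the mapping class group $\Mod_g$ of $\Sigma_g$ consisting of the classes that extend over $V_g$. Its action on $\pi_1(V_g)$ gives a surjection $\Hb_g\to\Out(F_g)$. How much of the geometry of $\Mod_g$ does $\Hb_g$ inherit?

A good test is the difficulty of filling cycles. In $\Mod_g$, cycles of every dimension can be filled as efficiently as in Euclidean space \cite{BD}. Hamenst\"adt and Hensel showed that $\Hb_g$ is exponentially distorted in $\Mod_g$ \cite{HH1}, and that for $g\geq 3$ its loops can require exponential area \cite{HH2}. In this paper we consider cycles of higher dimension.

\paragraph{Filling functions.}
Let $\Gamma$ be a group of type $F_\infty$, and let $Y$ be the universal cover of a $K(\Gamma,1)$ with finite skeleta. Give the integral cellular chains of $Y$ the $\ell^1$-norm. For $k\geq 1$, the \emph{homological isoperimetric function} for $k$-cycles is
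$$\FV^{k+1}_\Gamma(v)=\sup_{z}\ \min\{\norm{c} \mid \partial c=z\},$$
where $z$ ranges over the $k$-cycles with $\norm{z}\leq v$. Write $f\preceq f'$ if $f(v)\leq Cf'(Cv+C)+Cv+C$ for some $C$, and write $f\simeq f'$ if $f\preceq f'\preceq f$. Up to $\simeq$, the function $\FV_\Gamma^{k+1}$ depends only on $\Gamma$. Filling $k$-spheres by balls instead gives the \emph{$k$-dimensional Dehn function} $\delta^k_\Gamma$. It is known that $\delta_\Gamma^k\simeq\FV_\Gamma^{k+1}$ for $k\geq 3$ and that $\delta_\Gamma^2\preceq \FV_\Gamma^3$; see \cite{ABDY} and the references there.

\paragraph{Statement of results.}
Andrew, Hensel, Hughes and Wade \cite[Problems 7 and 8]{AHHW} ask for the higher homotopical and homological isoperimetric functions of $\Hb_g$. The group $\Hb_2$ acts properly and cocompactly on a CAT(0) cube complex \cite{HH2}, so it satisfies Euclidean inequalities. For $g\geq 3$ we know of no earlier bound in any dimension $k$ strictly between $1$ and the virtual cohomological dimension, which is $4g-5$ \cite{Hirose}. Our main theorem determines $\FV^{k+1}$ in every dimension once the genus is large enough.

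\begin{theorem}[Filling functions of handlebody groups]
\label{thm:main}
For $k\geq 1$ and $g\geq 2k+1$ we have
$$\FV^{k+1}_{\Hb_g}(v)\simeq \exp(v^{1/k}).$$
The same holds if integral cycles are filled by real chains. For $k\geq 3$ and $g\geq 2k+1$ we also have $\delta^k_{\Hb_g}(v)\simeq\exp(v^{1/k})$.
\end{theorem}

\noindent
We prove the lower bound in \S\ref{section:lower}. The upper bound needs no assumption on the genus.

\begin{theorem}[Upper bound in all dimensions]
\label{thm:upper}
For $g\geq 2$ and $k\geq 1$ we have $\FV^{k+1}_{\Hb_g}(v)\preceq \exp(v^{1/k})$.
\end{theorem}

The closest earlier results are the exponential upper bounds of Hamenst\"adt--Hensel \cite{HH1} for loops in $\Hb_g$ and of Hatcher--Vogtmann \cite{HV} for spheres in $\Out(F_g)$. Our proof, like theirs, uses surgery.

The superpolynomial behavior in Theorem~\ref{thm:main} disappears well below the virtual cohomological dimension.

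\begin{theorem}[Polynomial bounds in high dimensions]
\label{thm:polynomial}
Let $g\geq 2$. Then
$$\FV^{k+1}_{\Hb_g}(v)\preceq
\begin{cases}
v^{4g-4} & \text{if $k=2g-3$},\\
v^{(k+1)/(k-2g+3)} & \text{if $k>2g-3$}.
\end{cases}$$
\end{theorem}

\noindent
Theorems~\ref{thm:upper} and \ref{thm:polynomial} are proved in \S\ref{section:upper}. For $k\geq 2$ they also bound $\delta^k_{\Hb_g}$.

\paragraph{Sketch of the lower bound.}
Let $P$ be a torus with one boundary component, and attach a $1$-handle to the top and to the bottom of $P\times[0,1]$. Let $\alpha$ and $\beta$ slide the top and bottom feet around a loop $a$ in $P$, and let $\tau$ act on $P$ with a hyperbolic matrix $M$ on homology. The word $[\tau^n\alpha\tau^{-n},\beta]$ is trivial and has length $4n+4$. As we read it, the total homological displacement of the two feet traces a parallelogram in $\HH_1(P;\R)$ with sides $M^n[a]$ and $[a]$, and the area of this parallelogram is exponential in $n$. Loops of this kind were found by Bridson--Vogtmann \cite{BV1} in $\Out(F_3)$ and were lifted to $\Hb_g$ in \cite{HH2}. Measuring conjugation by a hyperbolic element through an equivariant homological invariant is also the method used for subgroup distortion in \cite{BFP}.

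A ring of $k$ copies of $P\times[0,1]$ is a handlebody of genus $2k+1$. It carries $k$ commuting loops as above, whose product is a $k$-torus of volume about $n^k$. We extend each of the $k$ displacement functions to a map $\Hb_g\to\R^2$ under which every cell has bounded area. If a filling of the torus missed a point $q_i$ of the $i$-th parallelogram for every $i$, then the torus would be null-homologous in $\prod_i(\R^2\setminus\{q_i\})$, which it is not. So a filling must cover one of the parallelograms, and this takes exponentially many cells.

\paragraph{What remains open.}
Our results do not cover every pair $(g,k)$. For $(g-1)/2<k<2g-3$ we have only Theorem~\ref{thm:upper}, and we do not claim that the exponents in Theorem~\ref{thm:polynomial} are sharp.

\begin{question}
Is $\FV^{k+1}_{\Hb_g}$ polynomially bounded whenever $g<2k+1$?
\end{question}

For $k=2$ our cycles are tori, so they give no lower bound on $\delta^2_{\Hb_g}$. The functions $\delta^2$ and $\FV^3$ of a group can differ \cite{ABDY}.

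\begin{question}
Is $\delta^2_{\Hb_g}$ polynomially bounded?
\end{question}

\section{Methods for bounding filling functions}
\label{section:methods}

This section contains one general method for lower bounds and two for upper bounds.

A \emph{based resolution} for a group $\Gamma$ of type $F_\infty$ is a resolution $F_\ast\to\Z$ by finitely generated free $\Z\Gamma$-modules with chosen bases, in which the basis elements of $F_0$ have augmentation $1$. The cellular chain complex of $Y$ above is an example. If $e$ is a basis element and $\gamma\in\Gamma$, then we call $\gamma e$ a \emph{cell} with \emph{position} $\gamma$. Chains carry the $\ell^1$-norm, and distances between cells are distances between their positions in a word metric $d_\Gamma$. A \emph{$0$-cycle} always means a $0$-chain of augmentation zero.

In each dimension, an equivariant map between based resolutions multiplies norms by a bounded factor and moves positions a bounded distance. Any two based resolutions are equivariantly chain homotopy equivalent. It therefore suffices to prove each filling estimate below for one based resolution.

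Throughout, $C$ denotes a positive constant that may change from line to line. It may depend on the groups, the resolutions and the dimension, but not on the chain being filled.

\subsection{Lower bounds via maps to the plane}

\begin{definition}
A function $x:\Gamma\to\R^2$ has \emph{bounded area} if for each $D$ there is an $A(D)$ such that, for every $U\subset\Gamma$ of diameter at most $D$, the convex hull of $x(U)$ has area at most $A(D)$.
\end{definition}

Such a function need not be Lipschitz. It takes a loop in a Cayley graph to a polygon, by joining the images of consecutive vertices. Products of loops were used to bound homological filling functions from below in \cite{ABDY}. We need the following version of that idea.

\begin{proposition}[Criterion for large fillings]
\label{prop:criterion}
Let $\Gamma$ be of type $F_\infty$, let $L_1,\ldots,L_k$ be finitely generated subgroups that commute with one another, and let $x_1,\ldots,x_k:\Gamma\to\R^2$ have bounded area. Assume the following.
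\begin{enumerate}
\item We have $x_i(h_1\cdots h_k)=x_i(h_i)$ whenever $h_j\in L_j$ for all $j$.
\item For each $i$ and each $n\geq 1$, the Cayley graph of $L_i$ contains a loop of length at most $Cn$ whose image under $x_i$ has winding number $\pm1$ about every point of a bounded open set $Q_i$ of area at least $2^n/C$.
\end{enumerate}
Then $\FV^{k+1}_\Gamma(v)\succeq\exp(v^{1/k})$, even if fillings may have real coefficients.
\end{proposition}

\begin{proof}
We work first in the homogeneous bar complex $B_\ast$, whose $j$-simplices are the $(j+1)$-tuples in $\Gamma$. Fix $n$, and let $h_i(t)$, for $t\in\Z/m_i$, be the vertices of the $i$-th loop. For $\mathbf t\in\prod_i\Z/m_i$ put $h(\mathbf t)=h_1(t_1)\cdots h_k(t_k)$. With $\mathbf e_1,\ldots,\mathbf e_k$ the coordinate vectors, the standard triangulation of the torus gives the $k$-cycle
$$z=\sum_{\mathbf t}\sum_{\pi\in S_k}\operatorname{sgn}(\pi)\,
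\big(h(\mathbf t),\,h(\mathbf t+\mathbf e_{\pi(1)}),\ldots,h(\mathbf t+\mathbf e_{\pi(1)}+\cdots+\mathbf e_{\pi(k)})\big).$$
We have $\norm z\leq Cn^k$. Since the $L_i$ commute, the simplices of $z$ have diameter bounded independently of $n$.

We claim that if $z=\partial b$ for a real chain $b$ whose simplices have diameter at most $D$, then $\norm b\geq 2^n/C$, where $C$ depends on $D$. Choose $q_i\in Q_i$ lying on none of the countably many segments joining points of $x_i(\Gamma)$. Let $2\pi\theta_i(h,h')$ be the signed angle subtended at $q_i$ by the segment from $x_i(h)$ to $x_i(h')$. Then $|\theta_i|\leq 1/2$. Moreover $\delta\theta_i(h,h',h'')$ is $\pm1$ if $q_i$ lies in the triangle spanned by the three images, and is $0$ otherwise. Consider the cup product
$$\omega(\gamma_0,\ldots,\gamma_k)=\prod_{i=1}^k\theta_i(\gamma_{i-1},\gamma_i).$$
By assumption (1), the cochain $\theta_i$ vanishes on a step in the direction $\mathbf e_j$ for $j\neq i$. So only the identity permutation contributes to $\omega(z)$, and $\omega(z)$ is the product of the $k$ winding numbers. Hence $\delta\omega(b)=\omega(z)=\pm1$.

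By the Leibniz rule, $|\delta\omega(\sigma)|$ is at most the number of indices $i$ for which $q_i$ lies in the convex hull of $x_i(\sigma)$. Averaging over $(q_1,\ldots,q_k)\in\prod_iQ_i$ gives
$$1\leq\norm b\sum_{i=1}^k\frac{A(D)}{\operatorname{area}(Q_i)},$$
which proves the claim.

Now let $F_\ast$ be a based resolution. Choose equivariant chain maps $\psi:B_\ast\to F_\ast$ and $\chi:F_\ast\to B_\ast$ and an equivariant homotopy $\eta$ with $1-\chi\psi=\partial\eta+\eta\partial$. There are finitely many orbits of $k$-simplices of bounded diameter, so $\psi z$ and $\eta z$ have norm at most $Cn^k$. If $\psi z=\partial c$, then $z=\partial(\chi c+\eta z)$, and the simplices of $\chi c+\eta z$ have diameter bounded independently of $n$ and $c$. The claim gives $\norm c\geq 2^n/C-Cn^k$, as required.
\end{proof}

\subsection{Upper bounds via combings}

A \emph{combing} of a finitely generated group $\Gamma$ is a family of paths $p_\gamma:\N\to\Gamma$, for $\gamma\in\Gamma$, with steps of length at most $C$, such that $p_\gamma(0)=1$, such that $p_\gamma(t)=\gamma$ for $t\geq C(1+d_\Gamma(1,\gamma))$, and such that $d_\Gamma(p_\gamma(t),p_{\gamma'}(t))\leq C$ whenever $d_\Gamma(\gamma,\gamma')\leq 1$. A group with a combing is of type $F_\infty$ and satisfies a cone inequality \cite[\S10.2]{ECHLPT}. We will need to know where the cones lie.

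\begin{lemma}[Cones]
\label{lemma:cone}
Let $\Gamma$ have a combing and let $F_\ast$ be a based resolution. For each $j\geq 0$ there is a linear map $s:F_j\to F_{j+1}$ with $\partial s(z)=z$ for all cycles $z$ and with the following property. If the cell $e$ has position $\gamma$, then $\norm{s(e)}\leq C(1+d_\Gamma(1,\gamma))$, and $s(e)$ lies within distance $C$ of the path $p_\gamma$.
\end{lemma}

\begin{proof}
Cycles of bounded norm and diameter fall into finitely many orbits, so they have nearby fillings of bounded norm. By induction on dimension we can thus construct augmentation-preserving chain maps $f_t$, and homotopies $s_t$ from $f_t$ to $f_{t+1}$, such that for $e$ at position $\gamma$ the chains $f_t(e)$ and $s_t(e)$ have bounded norm and lie a bounded distance from $p_\gamma(t)$. We take $f_0$ to be constant on $0$-cells and zero on the other cells. If the constants $C_0<C_1<\cdots$ grow fast enough, then we may take $f_t(e)=e$ and $s_t(e)=0$ whenever $e$ is a $j$-cell and $t\geq C_j(1+d_\Gamma(1,\gamma))$, since these equations then already hold on $\partial e$. Put $s=\sum_ts_t$.
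\end{proof}

The next proposition is a discrete form of a theorem of Gromov \cite{Gromov} and Wenger \cite{Wenger}; see also \cite{BD}. We include their argument in order to obtain both estimates in the present setting.

\begin{proposition}[Euclidean fillings]
\label{prop:euclidean}
Let $\Gamma$ have a combing and let $k\geq 1$. Every $k$-cycle $z$ in a based resolution bounds a chain $c$ with $\norm c\leq C\norm z^{(k+1)/k}$ that lies within distance $C\norm z^{1/k}$ of $z$.
\end{proposition}

\begin{proof}
We use a cellular resolution. Choose an integer $K\geq 1$ such that, for each cell $e$ of dimension at most $k+1$, the chain $\partial e$ has norm at most $K$ and lies within $K$ of $e$. Given a chain $y$ and a point $x\in\Gamma$, let $y_s$ be the part of $y$ within distance $s$ of $x$. If $\partial y$ has no cell within $s+K$ of $x$, then $\partial y_s$ is cancelled by $\partial(y-y_s)$, so all its cells are farther than $s-K$ from $x$. In this case
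\begin{equation}
\label{eq:slice}
\norm{\partial y_s}\leq K\big(\norm{y_s}-\norm{y_{s-2K}}\big).
\end{equation}

We argue by induction on $k$, beginning with the bound on $\norm c$. For $k=1$, write $z$ as a sum of edge loops of total length $\norm z$ and apply Lemma~\ref{lemma:cone} to a translate of each. Let $k\geq 2$ and $z\neq 0$, and fix a small constant $0<\epsilon\leq K^{-k}$. Let $x$ be the position of a cell of $z$, and let $r\geq K$ be the largest integer with $\norm{z_r}\geq\epsilon r^k$. Then $r\leq(\norm z/\epsilon)^{1/k}$ and $\norm{z_{4r}}\leq\epsilon(4r)^k$. By \eqref{eq:slice} and the pigeonhole principle, some $s\in[r,4r]$ satisfies
$$\norm{\partial z_s}\leq 2K^24^k\epsilon r^{k-1}.$$
By induction, if $\epsilon$ is small enough then $\partial z_s=\partial b$ for a chain $b$ that has norm at most $\epsilon r^k/2$ and lies within $6r$ of $x$. By Lemma~\ref{lemma:cone}, the cycle $z'=z_s-b$ has a filling of norm at most $Cr^{k+1}$. Also $\norm{z-z'}\leq\norm z-\epsilon r^k/2$. The cost of filling $z'$ is therefore at most $C\norm z^{1/k}$ times the decrease in norm. Repeating this with $z-z'$ until nothing is left gives the bound.

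Now let $c$ be a filling of $z$ of least norm. Let $x$ be the position of a cell of $c$, and let $R$ be its distance from $z$. For $0\leq s<R-K$, minimality and the bound just proved give $1\leq\norm{c_s}\leq C\norm{\partial c_s}^{(k+1)/k}$. With \eqref{eq:slice} this yields
$$\norm{c_s}^{1/(k+1)}-\norm{c_{s-2K}}^{1/(k+1)}\geq
\frac{\norm{c_s}-\norm{c_{s-2K}}}{(k+1)\norm{c_s}^{k/(k+1)}}\geq\frac1C.$$
Summing over $s=0,2K,4K,\ldots$ gives $R\leq C\norm c^{1/(k+1)}\leq C\norm z^{1/k}$.
\end{proof}

\subsection{Upper bounds via actions on complexes}
\label{section:wall}

Let $\Gamma$ be of type $F_\infty$, and suppose that it acts on an acyclic simplicial complex $\Sim$ of dimension at most $d$, where $d\geq 1$. Assume that there are finitely many orbits of simplices, and that the stabilizer $\Gamma_\sigma$ of each simplex $\sigma$ fixes $\sigma$ pointwise and is of type $F_\infty$. Orient the simplices invariantly.

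For each orbit representative $\sigma_0$, choose a based resolution $F^{\sigma_0}_\ast$ for $\Gamma_{\sigma_0}$. The induced complex $\Z\Gamma\otimes_{\Z\Gamma_{\sigma_0}}F_\ast^{\sigma_0}$ is the direct sum of the complexes $F_\ast^\sigma=h\otimes F_\ast^{\sigma_0}$, one for each simplex $\sigma=h\sigma_0$ in the orbit. Put
$$E_{p,q}=\bigoplus_{\dim\sigma=p}F^\sigma_q\qquad\text{and}\qquad E_j=\bigoplus_{p+q=j}E_{p,q}.$$
Let $\partial_0$ be the sum of the differentials of the $F_\ast^\sigma$. Let $\varepsilon:E_\ast\to C_\ast(\Sim)$ take each $0$-cell of $F_\ast^\sigma$ to $\sigma$, and let it vanish on $E_{p,q}$ for $q>0$. A lemma of Wall \cite{Wall} (see \cite{EHS} for the general form) provides equivariant maps $\partial_r:E_{p,q}\to E_{p-r,q+r-1}$, for $r\geq 1$, such that $\partial=\partial_0+\partial_1+\cdots$ is a differential and $\varepsilon$ is a chain map inducing an isomorphism on homology. Thus $E_\ast$ is a based resolution for $\Gamma$.

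A $j$-cycle $z\in E_j$ with $\varepsilon z=0$ can be filled by the following procedure, which we call \emph{descent}. Let $p$ be the largest index for which the component $z_p\in E_{p,j-p}$ is nonzero. The part of $z_p$ in each $F_\ast^\sigma$ is a cycle there; when $p=j$ this is because $\varepsilon z=0$. Fill each part in $F_\ast^\sigma$, and let $b$ be the sum of these fillings. Then $z-\partial b$ is a cycle in the kernel of $\varepsilon$, and its components have index less than $p$. After at most $d+1$ such steps we reach $0$.

\begin{proposition}[Filling above the dimension of the complex]
\label{prop:descent}
Suppose in addition that each $\Gamma_\sigma$ has a combing and is undistorted in $\Gamma$. Then $\FV^{k+1}_\Gamma(v)\preceq v^{(k+1)/(k-d)}$ for $k>d$, and $\FV^{d+1}_\Gamma(v)\preceq v^{2(d+1)}$.
\end{proposition}

\begin{proof}
Let $z\in E_k$ be a cycle with $k\geq d$. Since $\Sim$ is acyclic of dimension at most $d$, we have $\varepsilon z=0$, so descent applies. If $q=k-p\geq 1$, then by Proposition~\ref{prop:euclidean} the step at index $p$ raises the norm at most to the power $(q+1)/q$, up to a constant factor. For $k>d$, the product of these exponents over $k-d\leq q\leq k$ is $(k+1)/(k-d)$.

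Let $k=d$. Call two cells of $z$ adjacent if their boundaries share a cell. The connected components of $z$ are cycles, so we may assume that $z$ is connected, and hence that it has diameter at most $C\norm z$. The first step fills $0$-cycles in the complexes $F_\ast^\sigma$. Since stabilizers are undistorted, Lemma~\ref{lemma:cone} does this at a total cost of $C\norm z^2$. The exponents of the remaining steps have product $d+1$.
\end{proof}

\section{Cycles with large fillings}
\label{section:lower}

In this section we construct functions of bounded area on $\Hb_g$ and apply Proposition~\ref{prop:criterion}.

\subsection{Homological projections}

Let $F=\pi_1(V_g)$. By a \emph{tree} we mean a simplicial tree with a free minimal action of $F$. A \emph{collapse} is an equivariant map between trees that contracts the components of a subforest. Any two trees are joined by a finite sequence of collapses and their inverses \cite{CV}.

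Fix a subgroup $A<F$ of rank $2$ and two points $\xi^+,\xi^-\in\partial F\setminus\partial A$. Normalize area on the plane $\HH_1(A;\R)$ so that $\HH_1(A;\Z)$ has covolume $1$. Given a tree $T$, let $T_A$ be the minimal $A$-invariant subtree. Restriction to such subtrees was used to bound Dehn functions in \cite{BV2,HM}. We can identify $\HH_1(A;\R)$ with the space of $1$-cycles of the finite graph $T_A/A$. For a $1$-chain $y$ in this graph, let $\norm y_T$ be the largest absolute value of a coefficient of $y$.

The ends $\xi^\pm$ have nearest-point projections $p^\pm\in T_A$. Let $\pi(T)$ be the $1$-chain in $T_A/A$ traced out by the path from $p^+$ to $p^-$. We call $x\in\HH_1(A;\R)$ a \emph{projection of $T$} if $\norm{x-\pi(T)}_T\leq 1$. Closing up the path by an embedded arc shows that projections exist.

\begin{lemma}
\label{lemma:collapse}
The unit ball of $\norm\cdot_T$ in $\HH_1(A;\R)$ has area at most $4$. If $T\to T'$ is a collapse, then $\norm\cdot_{T'}\leq\norm\cdot_T\leq2\norm\cdot_{T'}$ on $\HH_1(A;\R)$, and any projections $x$ of $T$ and $x'$ of $T'$ satisfy $\norm{x-x'}_{T'}\leq 2$.
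\end{lemma}

\begin{proof}
Choose a maximal tree in $T_A/A$. The coefficients of the two remaining edges are integral coordinates on $\HH_1(A;\R)$, which gives the bound on area. The coefficient of any other edge is a combination of these two with coefficients in $\{0,\pm1\}$.

A collapse maps $T_A$ onto $T'_A$. Since $A$ acts freely on $T'$, the induced map $T_A/A\to T'_A/A$ contracts a forest. On $1$-chains it deletes the coefficients of the edges of that forest. Taking the maximal tree to contain the forest gives the comparison of norms. The ray from $p^\pm$ to $\xi^\pm$ has no edge in $T_A$, so its image is a ray that starts in $T'_A$ and has no edge in $T'_A$. Hence $\pi(T)$ maps to $\pi(T')$. It follows that $\norm{x-\pi(T')}_{T'}\leq 1$, which gives the last assertion.
\end{proof}

Fix a tree $T$. For $h\in\Hb_g$, let $T_h$ be the tree $T$ with its action precomposed by an automorphism of $F$ representing $h^{-1}$. This is well defined up to equivariant isomorphism.

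\begin{lemma}[Projections have bounded area]
\label{lemma:area}
If $x(h)$ is a projection of $T_h$ for every $h\in\Hb_g$, then the function $x$ has bounded area.
\end{lemma}

\begin{proof}
For each of finitely many generators $s$, join $T$ to $T_s$ by collapses and their inverses. Precomposing with $h^{-1}$ joins $T_h$ to $T_{hs}$ by a sequence of the same length. By Lemma~\ref{lemma:collapse}, if $h'$ is within distance $D$ of $h$, then $\norm{x(h')-x(h)}_{T_h}$ is bounded by a constant $C(D)$. The ball of this radius is convex and has area at most $4C(D)^2$.
\end{proof}

\subsection{A ring of product handlebodies}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $P$ be a torus with one boundary component, let $D$ be a disk in its interior, and let $a,b$ be a basis for $\pi_1(P)$ based at the center of $D$. Take copies $W_i$ of $P\times[0,1]$, indexed by $i\in\Z/k$. Join $D\times\{1\}\subset W_i$ to $D\times\{0\}\subset W_{i+1}$ by a $1$-handle, and attach $g-2k-1$ further handles to the side of one of these $1$-handles. Done orientably, this produces $V_g$.

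This handlebody has a spine $X$ consisting of the following pieces. There is a vertex $v_i$ at the center of $D\times\{1/2\}\subset W_i$, with two loops $a_i,b_i$ in $P\times\{1/2\}$. There is an edge $e_i$ from $v_i$ to $v_{i+1}$, which is vertical in $W_i$ and $W_{i+1}$. Finally there are $g-2k-1$ further loops, which will play no role. Let $T$ be the universal cover of $X$.

Choose a homeomorphism $\phi$ of $P$ that fixes $D\cup\partial P$ pointwise and acts on homology by
$$M=\begin{pmatrix}2&1\\1&1\end{pmatrix}.$$
Choose an isotopy $u_s$ of $P$, fixed on $\partial P$, that is the identity for $s\leq 3/4$, drags $D$ once around $a$, and ends with a map $u_1$ fixing $D$ pointwise. Define homeomorphisms of $W_i$ by
$$\tau_i(y,s)=(\phi(y),s),\qquad \alpha_i(y,s)=(u_s(y),s),\qquad \beta_i(y,s)=(u_{1-s}^{-1}(y),s),$$
and extend them by the identity to $V_g$. Let $L_i<\Hb_g$ be the subgroup they generate. The $L_i$ commute with one another because the $W_i$ are disjoint. On $\Sigma_g$, the map $\tau_i^n\alpha_i\tau_i^{-n}$ is supported in the top face of $W_i$ and $\beta_i$ is supported in the bottom face. Hence
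\begin{equation}
\label{eq:loop}
\tau_i^n\alpha_i\tau_i^{-n}\,\beta_i\,\tau_i^n\alpha_i^{-1}\tau_i^{-n}\,\beta_i^{-1}=1.
\end{equation}

Let $A_i=\langle a_i,b_i\rangle<\pi_1(X,v_i)$ and let $L=L_1\cdots L_k$. Our homeomorphisms fix the vertices $v_j$ and preserve the groups $A_j$. The map $\alpha_i$ takes $e_i$ to $a_ie_i$, the map $\beta_i$ takes $e_{i-1}$ to $e_{i-1}a_i$, and otherwise the generators fix the edges $e_j$. Let $[e]$ be the homology class of $e_1\cdots e_k$. For $h\in L$ we can then write
$$h_\ast[e]=[e]+\sum_i m_i(h),\qquad m_i(h)\in\HH_1(A_i;\Z).$$
These functions satisfy
\begin{equation}
\label{eq:cocycle}
m_i(hh')=m_i(h)+h_\ast m_i(h').
\end{equation}
We have $m_i(\tau_i)=0$ and $m_i(\alpha_i)=m_i(\beta_i)=[a_i]$. On $\HH_1(A_i;\Z)$, the map $\tau_i$ acts by $M$ and the maps $\alpha_i,\beta_i$ act trivially. For $j\neq i$, the group $L_j$ acts trivially on $\HH_1(A_i;\Z)$ and $m_i$ vanishes on $L_j$.

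Fix $i$, and identify $F$ with $\pi_1(X,v_i)$. Let $e=e_ie_{i+1}\cdots e_{i-1}\in F$, and consider projections with respect to $A=A_i$ and $\xi^\pm=e^{\pm\infty}$. We claim that $m_i(h)$ is a projection of $T_h$ for each $h\in L$. Let $\Psi$ be the automorphism induced by a word in our homeomorphisms representing $h^{-1}$. It preserves $A_i$, and
$$\Psi(e)=w\,e_i\,w_{i+1}\,e_{i+1}\cdots w_{i-1}\,e_{i-1}\,w'$$
with $w,w'\in A_i$ and $w_j\in A_j$. The edges $e_j$ all occur positively, so they do not cancel in powers of $\Psi(e)$. Thus the rays to $\Psi(\xi^+)$ and $\Psi(\xi^-)$ leave the minimal subtree of $A_i$ at the vertices $w$ and $(w')^{-1}$. The chain $\pi(T_h)$ is therefore the cycle $-[w]-[w']=-m_i(h^{-1})$ in the rose $a_i\cup b_i$. Since $A_i$ acts through $\Psi$, this cycle corresponds to the class $-h_\ast m_i(h^{-1})\in\HH_1(A_i;\R)$, which equals $m_i(h)$ by \eqref{eq:cocycle}. This proves the claim.

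By Lemma~\ref{lemma:area}, the function $m_i$ extends to a function $x_i:\Hb_g\to\HH_1(A_i;\R)$ of bounded area. Assumption (1) of Proposition~\ref{prop:criterion} follows from \eqref{eq:cocycle}. The loop \eqref{eq:loop} has length $4n+4$, and along it $x_i$ takes the successive values
$$0,\qquad M^n[a_i],\qquad M^n[a_i]+[a_i],\qquad [a_i],\qquad 0.$$
So its image goes once around a parallelogram whose area is the $2n$-th Fibonacci number, which is at least $2^{n-1}$. Assumption (2) holds as well, and the proposition gives the lower bound.
\end{proof}

\section{The complex of simple systems}
\label{section:complex}

A \emph{meridian} is an essential simple closed curve on $\Sigma_g$ that bounds a disk in $V_g$. A \emph{simple system} is a multicurve of meridians whose complementary components are planar. Equivalently, the homology classes of its curves span a subspace of dimension $g$; equivalently, the disks they bound cut $V_g$ into balls. Let $\Sim$ be the order complex of the poset of simple systems under inclusion. A simple system has between $g$ and $3g-3$ curves, so $\Sim$ has dimension at most $2g-3$.

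A mapping class that takes one simple system to another extends over the disks and then over the balls, so it lies in $\Hb_g$. It follows that $\Hb_g$ has finitely many orbits of simplices in $\Sim$, and that the stabilizer of a simplex in $\Hb_g$ is its full stabilizer in $\Mod_g$.

Fix a hyperbolic metric on $\Sigma_g$ and let $\ell$ denote geodesic length. For a simplex $\sigma=(a_0\subset\cdots\subset a_p)$, let $\ell(\sigma)$ be the total length of $a_p$.

\subsection{A quantitative contraction}

Complexes of disk systems are known to be contractible; see \cite{McCullough,Giansiracusa}. We need a contraction with estimates. It is a version of Hatcher's surgery flow \cite{Hatcher}, carried out on curves rather than on disks.

\begin{proposition}[Contracting $\Sim$]
\label{prop:surgery}
There are linear maps $S:C_p(\Sim)\to C_{p+1}(\Sim)$, with $\partial S(z)=z$ for all cycles $z$, such that for each simplex $\sigma$ the chain $S(\sigma)$ has norm at most $C\ell(\sigma)$ and consists of simplices of length at most $C\ell(\sigma)$. In particular, $\Sim$ is acyclic.
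\end{proposition}

\begin{proof}
Represent all meridians by geodesics and fix a simple system $\Delta$. On each component $\delta$ of $\Delta$ choose a basepoint that lies on no other closed geodesic. Cut $\Delta$ at the basepoints and lay the resulting arcs end to end. This linearly orders the points of $\Delta$ other than the basepoints.

Let $\widetilde\Sigma$ be the boundary of the universal cover of $V_g$. It is connected, and each lift of a meridian is a separating circle in it. For each $\delta$ fix a lift $\widetilde\delta$, with basepoint $o$. Let $\alpha$ be a meridian not in $\Delta$. For each lift $\widetilde\alpha$, consider the arcs in which $\widetilde\delta$ meets the side of $\widetilde\alpha$ not containing $o$. We call the images of these arcs in $\delta$ the \emph{excursions} of $\alpha$. The curves of $\Delta$ have no excursions.

Each point of $\alpha\cap\Delta$ is an endpoint of exactly one excursion, and $\alpha$ crosses $\delta$ in opposite directions at the two ends of an excursion. For two disjoint separating circles in $\widetilde\Sigma$, the sides not containing $o$ are nested or disjoint. Hence any two excursions of curves in a simple system $a$ are nested or disjoint, and they have distinct endpoints.

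Choose disjoint annuli $\delta\times[-1,1]$ in which the curves of $a$ that cross $\Delta$ are vertical. Give each excursion $J$ a width $w(J)\in(0,1)$, with $w(J')>w(J)$ whenever $J'\subsetneq J$. \emph{Surgery along $J$} replaces $\partial J\times[-w(J),w(J)]$ by $J\times\{\pm w(J)\}$. Suppose that we do surgery along a set of excursions that is closed under passing to smaller excursions. The result is an embedded $1$-manifold, and it has the following properties.
\begin{enumerate}
\item Up to isotopy, the part that comes from a curve $\alpha\in a$ depends only on $\alpha$ and on which of its excursions were used.
\item An orientation of $\alpha$ induces an orientation of this part, which is then homologous to $\alpha$.
\item Each component is null-homotopic in $V_g$. Indeed, every lift of an excursion of $\alpha$ has both ends on the same lift of $\alpha$. So each lift of $\alpha$ is changed by finitely many surgeries into a compact $1$-manifold.
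\end{enumerate}
Discard inessential and repeated components. By (2), (3) and Dehn's lemma, what remains is a simple system. By the collar lemma $a$ has at most $C\ell(a)$ excursions, so this system has length at most $C\ell(a)$.

For $t\in\Delta$, let $f_t^-(a)$ be the system obtained by using the excursions that end before $t$, and let $f_t^+(a)$ be obtained by using those that end no later than $t$. The two $1$-manifolds differ by at most one surgery. By (2), the band of that surgery meets the first $1$-manifold on the same side at both ends, so pushing the second $1$-manifold to that side makes the two disjoint. Thus $f_t(a)=f_t^-(a)\cup f_t^+(a)$ is a simple system. Let $f_\infty(a)$ be obtained by using all excursions. Then $f_\infty(a)\cup\Delta$ is also a simple system. By (1), all of these maps preserve inclusion.

If $f\subset f'$ are two inclusion-preserving maps, then the prism operator
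$$[a_0,\ldots,a_p]\longmapsto\sum_{i=0}^p(-1)^i[f(a_0),\ldots,f(a_i),f'(a_i),\ldots,f'(a_p)]$$
is a chain homotopy between them. Here a simplex with a repeated vertex is zero, so the operator vanishes on any simplex on which $f$ and $f'$ agree. The inclusions $f_t^-\subset f_t\supset f_t^+$ therefore give a homotopy $P_t$ from $f_t^-$ to $f_t^+$, and $P_t(\sigma)=0$ unless an excursion of a curve in $\sigma$ ends at $t$. The sum $\sum_tP_t$ has at most $C\ell(\sigma)$ nonzero terms on $\sigma$ and its faces, and by telescoping it is a homotopy from the identity to $f_\infty$. The inclusions $f_\infty(a)\subset f_\infty(a)\cup\Delta\supset\Delta$ give a further homotopy to a constant map. Up to sign, $S$ is the sum of these homotopies.
\end{proof}

\subsection{Stabilizers and the Teichm\"uller metric}

Proposition~\ref{prop:surgery} controls lengths of curves. Because of Dehn twists, the logarithm of length does not control word length, so we measure mapping classes differently. Let $X_0$ be the point of Teichm\"uller space given by our hyperbolic metric, and let $d_T$ be the Teichm\"uller metric. The \emph{size} of $h\in\Mod_g$ is
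$$|h|=d_T(X_0,hX_0).$$
Size is symmetric and subadditive, so it is at most a constant times word length.

Let $\mu$ be a short marking for $X_0$. For an essential subsurface $W$, let $d_W$ be the subsurface projection distance. Write $[r]_K$ for $r$ if $r\geq K$ and for $0$ otherwise, with the convention $\log 0=0$. Let $\asymp$ denote equality up to additive and multiplicative constants. We use the following published results, in which $K$ is any sufficiently large threshold.
\begin{enumerate}
\item[(a)] For every curve $\gamma$ we have $\ell(h\gamma)\leq e^{2|h|}\ell(\gamma)$ (Wolpert's inequality). Conversely, $|h|\asymp\log\max_{\gamma\in\mu}\ell(h\gamma)$ \cite{CR}.
\item[(b)] We have $d_{\Mod_g}(1,h)\asymp\sum_W[d_W(\mu,h\mu)]_K$ \cite{MM}, and \cite{Rafi}
$$|h|\asymp\sum_{W\text{ not an annulus}}[d_W(\mu,h\mu)]_K+\sum_{W\text{ an annulus}}\log[d_W(\mu,h\mu)]_K.$$
\item[(c)] The group $\Mod_g$ has a combing by \emph{hierarchy paths}, that is, by paths whose projections to the curve graphs of all subsurfaces are unparametrized quasigeodesics with uniform constants \cite{DMS}.
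\item[(d)] For a multicurve $a$, the distance from a marking $\nu$ to the set of markings whose base contains $a$ is $\asymp\sum_W[d_W(\nu,a)]_K$, where the sum is over the subsurfaces $W$ that $a$ cuts \cite[\S3]{BKMM}.
\end{enumerate}

\begin{lemma}[Combing the stabilizers]
\label{lemma:stabilizer}
Let $\Gamma$ be the stabilizer of a fixed simplex of $\Sim$. Then $\Gamma$ is undistorted in $\Mod_g$, and $d_\Gamma(1,u)\leq e^{C(1+|u|)}$ for $u\in\Gamma$. Moreover, $\Gamma$ has a combing in which every point on the path to $u$ has size at most $C(1+|u|)$.
\end{lemma}

\begin{proof}
Let $a$ be the largest system in the simplex, so that $\Gamma$ has finite index in the stabilizer of $a$ in $\Mod_g$. Let $y$ lie on the path from $1$ to $u\in\Gamma$ given by (c). Curve graphs are hyperbolic, so
\begin{equation}
\label{eq:projection}
d_W(\mu,y\mu)\leq d_W(\mu,u\mu)+C\qquad\text{for all }W.
\end{equation}
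Applying (b) to $u$ with threshold $K$, and to $y$ with threshold $K+C$, gives $|y|\leq C(1+|u|)$.

If $a$ cuts $W$, then $d_W(\mu,a)$ and $d_W(u\mu,a)=d_{u^{-1}W}(\mu,a)$ are bounded independently of $u$ and $W$. By \eqref{eq:projection}, so is $d_W(y\mu,a)$. The markings whose base contains $a$ form finitely many $\Gamma$-orbits, so (d) shows that $y$ lies a bounded distance from $\Gamma$. Move each point of the path to a nearest point of $\Gamma$. Since balls in $\Mod_g$ are finite, the new paths show that $\Gamma$ is finitely generated and undistorted, and they form the required combing. Finally, comparing the two formulas in (b) gives $d_{\Mod_g}(1,u)\leq e^{C(1+|u|)}$.
\end{proof}

Fix representatives for the $\Hb_g$-orbits of simplices of $\Sim$.

\begin{lemma}[Small representatives]
\label{lemma:small}
Every simplex $\sigma$ of $\Sim$ can be written as $h_\sigma\sigma_0$, where $\sigma_0$ is an orbit representative, $h_\sigma\in\Hb_g$, and $|h_\sigma|\leq C\log(2+\ell(\sigma))$.
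\end{lemma}

\begin{proof}
Fix a finite union $\Theta$ of closed geodesics that cuts $\Sigma_g$ into disks. Let $a$ be the largest system in $\sigma$. Choose a minimal subgraph $\Theta'$ of $a\cup\Theta$ that contains $a$ and whose complementary regions are disks. Then $\Theta'$ has no vertices of valence one, and each edge outside $a$ has the same region on both sides. So there is one region for each component of $\Sigma_g\setminus a$. By Euler characteristic, $\Theta'$ has boundedly many edges once vertices of valence two are ignored.

Thus a mapping class $h$ takes one of finitely many model pairs $(\Theta_1,\sigma_1)$ to $(\Theta',\sigma)$. Each curve $\gamma\in\mu$ is homotopic to a fixed edge path in $\Theta_1$, so $\ell(h\gamma)\leq C(\ell(a)+\ell(\Theta))$. By (a) we get $|h|\leq C\log(2+\ell(\sigma))$. Let $h_\sigma$ be $h$ precomposed with a fixed mapping class taking $\sigma_0$ to $\sigma_1$. It takes a simple system to a simple system, so it lies in $\Hb_g$.
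\end{proof}

\section{Upper bounds for the handlebody group}
\label{section:upper}

The group $\Hb_g$ is of type $F_\infty$ \cite{McCullough}. By Proposition~\ref{prop:surgery} and Lemma~\ref{lemma:stabilizer}, its action on $\Sim$ satisfies the assumptions of \S\ref{section:wall} with $d=2g-3$.

\begin{proof}[Proof of Theorem~\ref{thm:polynomial}]
The simplex stabilizers have combings. They are undistorted in $\Mod_g$, and hence in $\Hb_g$. Apply Proposition~\ref{prop:descent}.
\end{proof}

For Theorem~\ref{thm:upper} we will fill a cycle in $\Mod_g$ and then push the filling into $\Hb_g$ one cell at a time. The following estimate makes this possible.

\begin{proposition}[Filling cycles of bounded size]
\label{prop:size}
Let $F_\ast$ be a based resolution for $\Hb_g$, let $j\geq 0$, and let $R\geq 1$. Every $j$-cycle $z$ whose positions have size at most $R$ bounds a chain of norm at most $e^{CR}\norm z$ whose positions have size at most $CR$.
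\end{proposition}

\begin{proof}
We may use the resolution $E_\ast$ of \S\ref{section:wall}. If a cell of $F_\ast^\sigma$ has position $h$, then $\sigma=h\sigma_0$ for an orbit representative $\sigma_0$. By (a), the simplices of $\varepsilon z$ therefore have length at most $e^{CR}$. By Proposition~\ref{prop:surgery}, the chain $S(\varepsilon z)$ has norm at most $e^{CR}\norm z$, and its simplices have length at most $e^{CR}$. Lift each of its simplices $\sigma$ to a $0$-cell of $F_\ast^\sigma$ at the position $h_\sigma$ given by Lemma~\ref{lemma:small}. We obtain $b\in E_{j+1}$ with $\varepsilon(z-\partial b)=0$. Both $b$ and $z-\partial b$ have norm at most $e^{CR}\norm z$ and positions of size at most $CR$.

We now fill $z-\partial b$ by descent. Suppose that at some step all positions have size at most $R'\geq 1$, and let $y$ be a nonzero cycle in $F_\ast^\sigma$ that must be filled. Let $h$ be the position of a cell of $y$. Then $h^{-1}y$ is a cycle in $F_\ast^{\sigma_0}$ whose positions have size at most $2R'$. By Lemmas~\ref{lemma:cone} and \ref{lemma:stabilizer}, it has a filling of norm at most $e^{CR'}\norm y$ whose positions have size at most $CR'$. Translate this filling by $h$. The step multiplies the norm by at most $e^{CR'}$, and it multiplies the bound on size by at most $C$. There are at most $2g-2$ steps, so the proposition follows.
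\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $F_\ast$ and $G_\ast$ be based resolutions for $\Hb_g$ and $\Mod_g$, and let $\iota:F_\ast\to G_\ast$ be an $\Hb_g$-equivariant chain map preserving the augmentation. In each dimension, $\iota$ multiplies norms by a bounded factor and moves positions a bounded distance.

For a cell $e$ of $G_\ast$, choose an element $h_e\in\Hb_g$ nearest to the position of $e$ in the word metric of $\Mod_g$. Let $D(e)$ be $1$ plus the distance between them. We construct an augmentation-preserving chain map $\rho:G_\ast\to F_\ast$ in dimensions at most $k+1$ such that
\begin{equation}
\label{eq:push}
\norm{\rho(e)}\leq \exp(CD(e))\quad\text{and}\quad
|h_e^{-1}h|\leq CD(e)\ \text{ for all positions $h$ of $\rho(e)$}.
\end{equation}
For a $0$-cell $e$, let $\rho(e)$ be a $0$-cell at position $h_e$. Suppose that $\rho$ is defined below the dimension of $e$. Each cell $e'$ of $\partial e$ satisfies $D(e')\leq CD(e)$ and $|h_e^{-1}h_{e'}|\leq CD(e)$. So $h_e^{-1}\rho(\partial e)$ is a cycle of norm at most $\exp(CD(e))$ whose positions have size at most $CD(e)$. Fill it using Proposition~\ref{prop:size}, and let $\rho(e)$ be the translate of the filling by $h_e$. Then \eqref{eq:push} holds for $e$, with a larger constant.

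If $e$ is a cell of $F_\ast$ at position $h$, then $h^{-1}\rho\iota(e)$ has bounded norm and positions of bounded size. By induction on dimension, we can therefore use Proposition~\ref{prop:size} to choose a filling $\eta(e)$ of the cycle $e-\rho\iota(e)-\eta(\partial e)$ such that $h^{-1}\eta(e)$ also has bounded norm and positions of bounded size. In dimensions at most $k$, this gives $1-\rho\iota=\partial\eta+\eta\partial$ and $\norm{\eta(y)}\leq C\norm y$.

Now let $z\in F_k$ be a cycle with $\norm z\leq v$, where $v\geq 1$. By (c) and Proposition~\ref{prop:euclidean}, the cycle $\iota z$ bounds a chain $c$ of norm at most $Cv^{(k+1)/k}$, all of whose cells $e$ satisfy $D(e)\leq Cv^{1/k}$. Then $z=\partial(\rho c+\eta z)$, and \eqref{eq:push} gives
$$\norm{\rho c+\eta z}\leq Cv^{(k+1)/k}\exp(Cv^{1/k})+Cv.$$
The right side is $\preceq\exp(v^{1/k})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
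The lower bound of \S\ref{section:lower} holds for real fillings and Theorem~\ref{thm:upper} provides integral fillings, so both versions of $\FV^{k+1}_{\Hb_g}$ are equivalent to $\exp(v^{1/k})$. For $k\geq 3$, the statement about $\delta^k_{\Hb_g}$ follows from the equivalence $\delta^k\simeq\FV^{k+1}$.
\end{proof}

\end{document}
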